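\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\dv}{div}

\title[A short construction of isoparametric functions]{\textbf{A short construction of isoparametric functions}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This paper gives a short and elementary proof of a theorem of Qian and Tang
\cite{QT15}: on a closed connected manifold, a Morse-Bott function whose
critical set consists of two connected submanifolds of codimension at least
two is isoparametric for a metric in which both are totally geodesic. The
earlier proofs cut the manifold, reglue it by means of Moser's theorem, and
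then deform the metrics of the level hypersurfaces. Here these operations are
replaced by one linear equation, which is solved by an explicit integral.
\end{abstract}

\maketitle

\section{Introduction}

Consider a non-constant smooth function $f$ on a connected complete
Riemannian manifold $N$, together with the equations
$$|\nabla f|^2=b(f),\qquad \triangle f=a(f).$$
One calls $f$ \emph{transnormal} when the first holds for some smooth
$b:\mathbb{R}\to\mathbb{R}$, and \emph{isoparametric} when the second also
holds for some continuous $a:\mathbb{R}\to\mathbb{R}$. The regular levels of
an isoparametric function are equidistant hypersurfaces of constant mean
curvature, and its singular levels make up the \emph{focal set}.

The subject was developed in space forms by Cartan and M\"unzner \cite{Mu80}.
On arbitrary Riemannian manifolds it was taken up by Wang \cite{Wa87}, whose
results imply that transnormal functions are Morse-Bott, and then by Ge and
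Tang \cite{GT13}, who asked about existence on exotic spheres. Qian and Tang
obtained the following converse to Wang's result \cite[Theorem 1.1]{QT15}.
Our purpose is to prove it more simply.

\begin{thm}[Qian-Tang]\label{Main}
Suppose that $f$ is a Morse-Bott function on a closed connected smooth
manifold $N$, and that its critical set $C(f)$ is the disjoint union of two
closed connected submanifolds $M_-$ and $M_+$, each of codimension at least
$2$. Then $N$ has a Riemannian metric for which $f$ is isoparametric and
$M_-$, $M_+$ are totally geodesic.
\end{thm}

Its best known consequence, also from \cite{QT15}, concerns exotic spheres.

\begin{cor}\label{sphere}
On any homotopy sphere of dimension at least $5$ there is, for a suitable
metric, an isoparametric function whose focal set is a pair of points.
\end{cor}

The proof in \cite{QT15} has three stages. A transnormal metric is assembled
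from two disc bundles and a cylinder. Moser's theorem on volume elements
\cite{Mo65} is then used to replace the gluing map by an isotopic one which
preserves volume up to a constant. Finally the metrics of the levels of the
reglued manifold are rescaled by a factor that solves a differential equation
with conditions at both ends. Li and Yang \cite{LY24} streamlined this
argument and extended it, in particular to disc bundles of rank one. Their
proof, the only other one that we know, retains both the regluing and the
deformation of the level metrics.

In the proof below the manifold is never cut, and the level metrics are never
changed. We start from any metric which is standard near $M_\pm$, prescribe
the length of $\nabla f$, and tilt $\nabla f$ by a vector field $Y$ tangent
to the levels. Tilting does not affect the volume density, so it just adds a
divergence to $\triangle f$. Hence $Y$ can be chosen to replace $\triangle f$
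by its mean value on each level. Near $M_\pm$ there is nothing to correct, so
$Y$ vanishes there and no matching condition arises. Neither Moser's theorem
nor elliptic theory is used, and $N$ need not be orientable.

The ingredients have a history. The model near $M_\pm$ is the connection
metric (see Vilms \cite{Vi70}), which serves the same purpose in \cite{QT15}
and \cite{LY24}. The equation for $Y$ is the linear equation behind Moser's
method; compare also \cite[Section 1]{MS15}. In those works the solution is
integrated to a flow, whereas we insert it in the metric. In the language of
relativity $Y$ is a shift vector, and the closest precedent for this step is
due to R\'acz \cite{Ra19}, who chooses the shift so as to assemble a given
family of metrics on $S^2$ into an inverse mean curvature foliation. To solve
the equation we use Bogovski\u{\i}'s integral formula (\cite{Bo79}, see also
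\cite{CM10}). Our contribution is the observation that Theorem \ref{Main}
needs nothing more than these.

The same construction also yields the following refinements.

\begin{prop}\label{refine}
Let $N$ and $f$ be as in Theorem \ref{Main}.

(1) Let $g_0$ be a metric for which $f$ is transnormal on $N$ and
isoparametric near $C(f)$. Then $f$ is isoparametric for a metric which
equals $g_0$ near $C(f)$ and has the same volume density, the same function
$|\nabla f|$, and the same restriction to every level as $g_0$.

(2) If a compact Lie group $G$ acts smoothly on $N$ and preserves $f$, then
the metric in Theorem \ref{Main} can be chosen $G$-invariant.
\end{prop}

Section 2 contains the whole proof of Theorem \ref{Main}. Corollary
\ref{sphere} and Proposition \ref{refine} are deduced in Section 3.

\section{A direct construction}

Recall that $f$ is a \emph{Morse-Bott function} if its critical set is a
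disjoint union of submanifolds, along each of which the kernel of the Hessian
is exactly the tangent space. The divergence of a vector field $X$ with
respect to a smooth positive density $\mu$, written locally as
$q\,|\dd x|$, is
$$\dv_\mu X=q^{-1}\sum_i\partial_i(qX^i).$$
Thus $\triangle f$ is the divergence of $\nabla f$ with respect to the
Riemannian volume density.

We need two standard lemmas, and we include their proofs.

\begin{lem}[Local model]\label{model}
Let $M$ be a compact critical submanifold of codimension $k$ on which a
Morse-Bott function $f$ takes its minimum $\alpha$. Then a neighborhood of
$M$ has a metric for which $M$ is totally geodesic and
$$|\nabla f|^2=4(f-\alpha),\qquad \triangle f=2k.$$
\end{lem}

\begin{proof}
Identify a tubular neighborhood of $M$ with a Euclidean vector bundle
$E\to M$, and let $H$ be the Hessian of $f$ along the fibers. By Taylor's
formula,
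$$f(v)=\alpha+\langle B(v)v,v\rangle,\qquad B(v)=\int_0^1(1-s)H(sv)\,\dd s,$$
and $B(v)$ is positive definite for small $v$. The map
$v\mapsto B(v)^{1/2}v$ fixes the zero section and has invertible differential
along it, so it is a diffeomorphism near $M$. We may therefore assume that
$f=\alpha+|v|^2$.

Choose a metric $g_M$ on $M$ and a metric connection on $E$, and give $E$ the
connection metric. In a local orthonormal trivialization it reads
$$g_M+|\dd v+Av|^2,$$
where $A$ is a skew-symmetric matrix of $1$-forms on $M$. Passing from
$\dd v$ to $\dd v+Av$ is a triangular change of coframe with determinant $1$,
so the volume density is $\mathrm{vol}(g_M)\,|\dd v|$. The radial field
$R=\sum v^i\partial/\partial v^i$ thus has divergence $k$. It has length
$|v|$ and is dual to the $1$-form
$\langle v,\dd v+Av\rangle=\langle v,\dd v\rangle=\frac12\dd f$. Hence
$\nabla f=2R$, which gives both equations. Finally, $M$ is totally geodesic
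because it is the fixed point set of the isometry $v\mapsto-v$.
\end{proof}

\begin{lem}[Divergence equation]\label{diverge}
Let $L$ be a closed connected manifold of dimension $m\geq1$ with a smooth
positive density $\mu$. Let $w_t$ be a smooth one-parameter family of
functions on $L$ with $\int_Lw_t\,\mu=0$. Then there is a smooth family of
vector fields $Z_t$ on $L$ such that $\dv_\mu Z_t=w_t$, and $Z_t\equiv0$
whenever $w_t\equiv0$.
\end{lem}

\begin{proof}
For $u,\theta\in C_c^\infty(\mathbb{R}^m)$ with $\int\theta=1$, define a
vector field on $\mathbb{R}^m$ by
$$T(u,\theta)(x)=\int_0^1\!\!\int_{\mathbb{R}^m}P\,y\;\dd y\,\dd s,\qquad
P=u(x-sy)\,\theta\bigl(x+(1-s)y\bigr).$$
Take a ball containing the supports of $u$ and $\theta$. If $P\neq0$, then
$x$ lies in this ball by convexity, and $|y|$ is at most its diameter. So
$T(u,\theta)$ is smooth and vanishes outside the ball. Since
$\sum_iy^i\,\partial P/\partial x^i=-\partial P/\partial s$, its Euclidean
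divergence is
\begin{equation}\label{bog}
\dv T(u,\theta)=\int_{\mathbb{R}^m}\bigl(P|_{s=0}-P|_{s=1}\bigr)\,\dd y
=u-\theta\int u.
\end{equation}

Any two points of $L$ lie in a common chart diffeomorphic to $\mathbb{R}^m$
(thicken an embedded arc joining them). So $L$ is covered by finitely many
such charts $U_j$ having a point in common. Choose a subordinate partition of
unity $\lambda_j$, and a smooth function $\theta$ supported in
$\bigcap_jU_j$ with $\int_L\theta\,\mu=1$. Write $\mu=q_j|\dd x|$ on $U_j$
and put
$$Z_t=\sum_jq_j^{-1}\,T(q_j\lambda_jw_t,\;q_j\theta),$$
where the $j$-th term is computed in $U_j$ and extended by zero. The balls
above can be chosen independently of $t$, so $Z_t$ is smooth in all
variables. It is linear in $w_t$, and (\ref{bog}) gives
\[
\dv_\mu Z_t=\sum_j\Bigl(\lambda_jw_t-\theta\int_L\lambda_jw_t\,\mu\Bigr)=w_t.
\qedhere
\]
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{Main}}]
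The function $f$ is constant on each of $M_\pm$, and it attains its minimum
$\alpha$ and its maximum $\beta>\alpha$ only at critical points. So we may
assume that $M_-=f^{-1}(\alpha)$ and $M_+=f^{-1}(\beta)$. Let $k_\pm$ be the
codimension of $M_\pm$.

\medskip\noindent\textbf{Step 1: A background metric.}
Apply Lemma \ref{model} to $f$ at $M_-$ and to $-f$ at $M_+$. By a partition
of unity, there is a metric $g_0$ on $N$ which agrees with the two models on
$$W=f^{-1}(J),\qquad J=[\alpha,\alpha+\epsilon)\cup(\beta-\epsilon,\beta],$$
for some $0<\epsilon<(\beta-\alpha)/2$. Choose a smooth function
$b:\mathbb{R}\to\mathbb{R}$ which is positive on $(\alpha,\beta)$ and equals
$4(t-\alpha)$ and $4(\beta-t)$ on the two intervals of $J$ respectively. Let
$a_0$ equal $2k_-$ and $-2k_+$ on these intervals. With respect to $g_0$ we
then have
\begin{equation}\label{ends}
|\nabla f|^2=b(f),\qquad\triangle f=a_0(f)\qquad\text{on }W.
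\end{equation}

On $N_0=N\setminus C(f)$, the function $f$ is a proper submersion onto
$(\alpha,\beta)$. The flow of the $g_0$-field $\nabla f/|\nabla f|^2$
therefore identifies $N_0$ with $L\times(\alpha,\beta)$, where $L$ is a
regular level, so that
$$f(x,t)=t,\qquad
g_0=\frac{\dd t^2}{|\nabla f|^2}+\sum_{i,j}h_{ij}(x,t)\,\dd x^i\dd x^j.$$
Since $k_\pm\geq2$, the manifold $N_0$ is connected, and hence so is $L$.

\medskip\noindent\textbf{Step 2: Tilting the gradient.}
Given a vector field $Y=\sum Y^i(x,t)\,\partial/\partial x^i$ on $N_0$
tangent to the levels, define a metric on $N_0$ by
\begin{equation}\label{metric}
g_Y=\frac{\dd t^2}{b(t)}
+\sum_{i,j}h_{ij}\,(\dd x^i-Y^i\dd t)(\dd x^j-Y^j\dd t).
\end{equation}
In invariant terms, $g_Y$ agrees with $g_0$ on each level, and
$g_Y(\partial_t+Y,\cdot)=\dd t/b$. Hence, with respect to $g_Y$,
$$\nabla f=b\,(\partial_t+Y),\qquad|\nabla f|^2=b(f).$$
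The change of coframe in (\ref{metric}) is again triangular with determinant
$1$, so the volume density of $g_Y$ does not depend on $Y$. Fix a smooth
positive density $\mu$ on $L$ and write this volume density as
$\rho(x,t)\,\mu\,|\dd t|$. Taking the divergence of $\nabla f$, we find that
the Laplacian of $g_Y$ satisfies
\begin{equation}\label{lap}
\rho\,\triangle f=\partial_t(b\rho)+\dv_\mu(b\rho\,Y).
\end{equation}

\medskip\noindent\textbf{Step 3: The choice of $Y$.}
For $t\in(\alpha,\beta)$ set
$$a(t)=\frac{\int_L\partial_t(b\rho)\,\mu}{\int_L\rho\,\mu},\qquad
w_t=a\rho-\partial_t(b\rho).$$
Then $\int_Lw_t\,\mu=0$. Take $Z_t$ from Lemma \ref{diverge} and put
$Y=Z/(b\rho)$. By (\ref{lap}), the metric $g_Y$ satisfies
$\triangle f=a(f)$ on $N_0$.

On $W\cap N_0$, the first equation of (\ref{ends}) says that $g_0$ is the
metric (\ref{metric}) with $Y=0$. The second equation and (\ref{lap}) then
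give $\partial_t(b\rho)=a_0\rho$ there. Thus for
$t\in J\cap(\alpha,\beta)$ we have $a(t)=a_0(t)$ and $w_t\equiv0$, so that
$Z_t\equiv0$. Consequently $g_Y=g_0$ on $W\cap N_0$, and $g_Y$ extends by
$g_0$ to a smooth metric $g$ on $N$. Likewise $a$ extends by constants to a
smooth function on $\mathbb{R}$. For $g$, the equations $|\nabla f|^2=b(f)$
and $\triangle f=a(f)$ hold on $N_0\cup W=N$, and $M_\pm$ are totally
geodesic by Lemma \ref{model}.
\end{proof}

\begin{rem}
The assumption on the codimensions served only to make $L$ a connected
manifold of positive dimension.
\end{rem}

\section{Applications and refinements}

The corollary follows exactly as in \cite{QT15}.

\begin{proof}[\textbf{Proof of Corollary \ref{sphere}}]
Every homotopy sphere of dimension at least $5$ carries a Morse function with
exactly two critical points (Smale \cite{Sm61}; see also
\cite[\S9]{Mi65}). Apply Theorem \ref{Main} to this function.
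\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{refine}}]
(1) The given metric satisfies $|\nabla f|^2=b(f)$ on all of $N$, and it
satisfies (\ref{ends}) for small $\epsilon$ and some continuous $a_0$. The
argument following (\ref{ends}) applies to this $g_0$ and this $b$, with $a$
now extended continuously by $a_0$. Here $g_0$ is the metric (\ref{metric})
with $Y=0$ on the whole of $N_0$. By Step 2, the volume density, the function
$|\nabla f|$ and the metrics of the levels do not depend on $Y$.

(2) In Lemma \ref{model}, take the tubular neighborhood, the fiber metric,
the connection and $g_M$ to be those induced by a $G$-invariant metric on
$N$. The map $v\mapsto B(v)^{1/2}v$ is then equivariant, so the two models
are invariant. Averaging over $G$ makes $g_0$ invariant without changing it
on $W$. Now $G$ acts on $L\times(\alpha,\beta)$ through the first factor. If
$\mu$ is chosen invariant, then so are $\rho$ and $w_t$. The average of $Z_t$
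over $G$ therefore still has the properties stated in Lemma \ref{diverge},
and with this choice $g_Y$ is invariant.
\end{proof}

\end{document}
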